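\documentclass[final,3p,times]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathsf{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{frontmatter}
\title{The square-root bottleneck for every frame: Fundamental limits of semidefinite certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Worst-case coherence is easy to compute, and it can certify that an $M\times N$ frame acts stably on all $K$-sparse signals for $K$ up to about $\sqrt{M}$.
This paper asks whether heavier computations can certify more when the frame is designed for the purpose.
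We consider a hierarchy of semidefinite programs that branch on the support of the signal, and we assume that $N$ grows faster than every power of $M$.
We first show that for \emph{every} unit norm frame $F$, no fixed level certifies $\|Fx\|^2\geq c\|x\|^2$ for all $K$-sparse $x$ once $K\geq M^{1/2+\epsilon}$.
Such an inequality is necessary for uniformly stable recovery by any method.
Next, we prove the same limit for the upper bound in the Restricted Isometry Property, even for flat signals and even against the Lov\'{a}sz--Schrijver semidefinite hierarchy.
The exponent $1/2$ is optimal in both results.
When $N$ is exponential in a power of $M$, both results extend to polynomially many levels.
\end{abstract}
\end{frontmatter}

\section{Introduction}

In sparse signal processing, one observes $y=Fx+e$, where $F$ is an $M\times N$ matrix with unit norm columns $f_1,\ldots,f_N$, the signal $x$ has at most $K$ nonzero entries, and $e$ is noise.
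We call $F$ a \emph{unit norm frame}.
Guarantees that hold for all signals rest on the inequalities
\begin{equation}
\label{eq.rip}
c\|x\|^2\leq\|Fx\|^2\leq L\|x\|^2\qquad\mbox{for every $K$-sparse $x$.}
\end{equation}
With $c=1-\delta$ and $L=1+\delta$, this is the Restricted Isometry Property (RIP).
The lower bound cannot be avoided.
If a reconstruction method always has error at most $A\|e\|$, then it maps $y=0$ to $0$, and taking $e=-Fx$ gives the lower bound with $c=A^{-2}$.

Random frames satisfy \eqref{eq.rip} with $K$ on the order of $M/\log N$ \cite{BDDW}, but nobody knows how to check this efficiently.
What can be checked is the \emph{worst-case coherence}
\begin{equation*}
\mu_F:=\max_{a\neq b}|\langle f_a,f_b\rangle|,
\end{equation*}
which gives RIP with $\delta=(K-1)\mu_F$.
By the Welch bound \cite{Welch}, this argument stops at $K=O(\sqrt{M})$ when $N\geq2M$, a limit known as the \emph{square-root bottleneck}.
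Bajwa, Calderbank and Mixon \cite{BCM}, following \cite{BCJ}, showed that a second computable parameter, the average coherence, reaches sparsity $M/\log N$ for \emph{most} supports.
Their work leaves a basic question: can further computable parameters reach beyond $\sqrt{M}$ for \emph{all} supports?

Two kinds of negative answer are known.
The first concerns particular instances.
Certifying RIP is NP-hard in the worst case \cite{BDMS,TP}, and there is strong evidence that it is hard beyond the bottleneck for random frames \cite{DKWB,WBP}; see \cite{MW,PR} for related sum-of-squares lower bounds on random instances.
These results do not prevent one from designing a frame that is easy to certify.
The second kind concerns all frames, but one relaxation at a time, and it is the closest to the present work.
Juditsky and Nemirovski \cite{JN} proved that their linear program stops at $K=O(\sqrt{M})$ for every matrix with $N\geq32M$, and d'Aspremont and El~Ghaoui \cite{dAEG} found the same limit for two semidefinite programs.

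One might expect stronger relaxations to escape, since the bottleneck is not a limit on proofs in general.
Bourgain et al.~\cite{BDFKK} broke it by a small power.
Recently, K\"{u}mmerle and Mixon \cite{KM} reached $K=M^{2/3-o(1)}$ with frames whose Gram matrices have a sparse pattern of large entries, and they showed that $2/3$ is the limit of arguments that ignore the signs of these entries.
Both constructions have $N$ below a fixed power of $M$.

This paper proves that when $N$ is superpolynomial in $M$, the bottleneck holds for every frame and at every fixed level of a semidefinite hierarchy.
We assume nothing about the coherence of the frame, so sparse patterns of large entries are included.
In Section~2, we define the hierarchy and state the results.
Section~3 gives a lemma that imposes the sparsity constraint on a candidate solution of the relaxation.
Sections~4 and~5 then construct such solutions for the lower and upper bounds in \eqref{eq.rip}, respectively.

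We use the following notation.
Frames and signals are real; a complex $M\times N$ frame acts on real signals as a real $2M\times N$ frame, so the results also apply to complex frames.
We write $F_S$ for the columns of $F$ indexed by $S$, a star for the transpose, and $X\succeq Y$ if $X-Y$ is positive semidefinite.
The falling factorial is $(m)_j:=m(m-1)\cdots(m-j+1)$.
We identify a tuple with its set of entries when it appears in a union or as the argument of a set function.

\section{Semidefinite certificates: Applications to sparse signal processing}

We describe a $K$-sparse signal $x$ together with the indicator $s$ of a $K$-set that contains its support.
All polynomial identities below are taken modulo the relations $s_a^2=s_a$ and $s_ax_a=x_a$.
Write $s_T:=\prod_{a\in T}s_a$.
A \emph{conjunction of length $j$} is a product of $j$ factors, each of the form $s_a$ or $1-s_a$.

\begin{definition}
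\label{def.certificate}
A \emph{level-$d$ certificate} for a quadratic form $Q(x)$ at sparsity $K$ is an identity
\begin{equation*}
Q(x)=\sum_iJ_i(s)\,\ell_i(x)^2+\Big(\sum_{a=1}^Ns_a-K\Big)\,q(s,x),
\end{equation*}
where each $J_i$ is a conjunction of length at most $d$, each $\ell_i$ is a linear form, and $q$ is a quadratic form in $x$ whose coefficients have degree at most $d$ in $s$.
\end{definition}

A certificate proves that $Q(x)\geq0$ for every $K$-sparse $x$, and searching for one is a semidefinite program of size $N^{O(d)}$.
In effect, the program may split into cases according to whether any $d$ indices lie in the support, and use an arbitrary positive semidefinite form in each case.

\begin{example}
\label{ex.gershgorin}
Put $g_{ab}:=\langle f_a,f_b\rangle$, and let $\varsigma_{ab}\in\{\pm1\}$ be its sign.
Then $\|Fx\|^2-(1-(K-1)\mu_F)\|x\|^2$ equals
\begin{equation*}
\sum_{a<b}s_as_b\Big(|g_{ab}|(x_a+\varsigma_{ab}x_b)^2+(\mu_F-|g_{ab}|)(x_a^2+x_b^2)\Big)+\mu_F\Big(K-\sum_as_a\Big)\|x\|^2.
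\end{equation*}
Thus the coherence bound has a level-$2$ certificate, and reversing the signs $\varsigma_{ab}$ gives the matching upper bound.
The semidefinite relaxation of \cite{dAEJL} also lies at level $2$, since its dual splits the Gram matrix into a part bounded by eigenvalues and a part bounded entrywise.
The method of \cite{KZ}, which computes the eigenvalues of all $d$-column subframes and averages over the $d$-subsets of the support, lies at level $d$.
\end{example}

Our first result says that no frame has a certified lower bound much beyond the bottleneck.

\begin{theorem}[Limit on certified lower bounds]
\label{thm.lower}
There is an absolute constant $C$ for which the following holds.
Pick an integer $d\geq2$ and $c,\epsilon\in(0,1]$ with $M^\epsilon\geq8$.
Let $F$ be any $M\times N$ unit norm frame with $N\geq M^{Cd/\epsilon}$.
Then $\|Fx\|^2-c\|x\|^2$ has no level-$d$ certificate at any sparsity $K$ with
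\begin{equation*}
C\,c^{-3/2}\,(d/\epsilon)^4\,M^{1/2+\epsilon}\leq K\leq M.
\end{equation*}
\end{theorem}

For the upper bound, we can defeat a stronger certificate of a weaker statement.

\begin{definition}
\label{def.flat}
A \emph{flat level-$d$ certificate} of the bound $L$ at sparsity $K$ is an identity
\begin{equation*}
LK-\|Fs\|^2=\sum_iJ_i(s)\,\ell_i(s)^2+\Big(\sum_{a=1}^Ns_a-K\Big)\,q(s),
\end{equation*}
where each $J_i$ is a conjunction of length at most $d$, each $\ell_i$ is affine, and $q$ has degree at most $d+2$.
\end{definition}

Substituting $x=s$ turns a level-$d$ certificate for $L\|x\|^2-\|Fx\|^2$ into a flat one.
Flat certificates are the static form \cite{GHP} of the Lov\'{a}sz--Schrijver semidefinite hierarchy \cite{LS}.
Up to an additive constant in $d$, they capture what $d$ rounds of that hierarchy, or of the Sherali--Adams hierarchy \cite{SA}, can prove about $\|Fs\|^2$.

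\begin{theorem}[Limit on certified upper bounds]
\label{thm.upper}
There is an absolute constant $C$ for which the following holds.
Pick an integer $d\geq2$, $L\geq1$, and $\epsilon\in(0,1]$ with $M^\epsilon\geq8$.
Let $F$ be any $M\times N$ unit norm frame with $N\geq M^{Cd^2/\epsilon^3}$.
Then the bound $L$ has no flat level-$d$ certificate at any sparsity $K$ with
\begin{equation*}
C\,L\,(d/\epsilon)^3\,M^{1/2+\epsilon}\leq K\leq M.
\end{equation*}
\end{theorem}

Together with Example~\ref{ex.gershgorin}, these theorems determine the best exponent that the hierarchy can certify.

\begin{corollary}
\label{cor.exponent}
Fix $d\geq2$ and $0<c<1<L$.
Let $M\rightarrow\infty$ with $\log N/\log M\rightarrow\infty$ and $\log N=M^{o(1)}$.
Then for either inequality in \eqref{eq.rip}, the largest $K\leq M$ at which some $M\times N$ unit norm frame has a level-$d$ certificate is $M^{1/2+o(1)}$.
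\end{corollary}

\begin{proof}
Theorems~\ref{thm.lower} and~\ref{thm.upper} eventually apply for each fixed $\epsilon$.
Conversely, normalized Gaussian frames have $\mu_F=O(\sqrt{(\log N)/M})$ with high probability \cite[Theorem~8]{BCM}, and so Example~\ref{ex.gershgorin} certifies both inequalities for some $K=\Omega(\sqrt{M/\log N})$.
\end{proof}

We make four remarks.
First, taking $\epsilon=3/\log_2M$ shows that for $\log N\geq C'd\log^2M$, a constant lower bound can be certified only when $K=O((d\log M)^4\sqrt{M})$.
In particular, if $\log N$ is a power of $M$, then the level must be a power of $M$ before any power of sparsity is gained.
The same is true for the upper bound.

Second, the obstruction is not peculiar to RIP.
Restricted eigenvalue conditions and robust null space properties contain the lower bound in \eqref{eq.rip} as the special case of exactly sparse vectors.

Third, for the indicator $s$ of a $K$-set, $\|Fs\|^2-K$ is the sum of the off-diagonal entries of the corresponding Gram matrix.
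Average coherence \cite{BCM} controls such sums for the whole frame, where they can be far smaller than the Welch bound suggests.
Theorem~\ref{thm.upper} says that this smallness cannot be certified for all subframes at once.

Finally, we state what is not proved.
We only treat squares of forms of degree one, and we could not extend the results to the full sum-of-squares hierarchy.
Theorem~\ref{thm.lower} concerns stable recovery, and it does not exclude certificates for noiseless recovery with a polynomially small $c$.
Also, nothing here prevents an explicit frame from satisfying \eqref{eq.rip} for reasons that the hierarchy cannot express.

\section{Imposing sparsity}

To rule out a certificate, we exhibit a linear functional that is nonnegative on its right-hand side and negative on its left-hand side.
It is convenient to build this functional first without the constraint $\sum_as_a=K$.
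This section adds the constraint afterward, for both kinds of certificate.

A \emph{test of length $j$} is a product $J\ell^2$, where $J$ is a conjunction of length at most $j$.
In the \emph{homogeneous case}, $\ell$ is linear in $x$, and functionals act on quadratic forms in $x$ whose coefficients are polynomials in $s$.
In the \emph{flat case}, $\ell$ is affine in $s$, and functionals act on polynomials in $s$.
For the rest of the paper, we fix
\begin{equation}
\label{eq.parameters}
t:=\lceil3(2d+6)/\epsilon\rceil,\qquad D:=2d+4+t\leq20d/\epsilon,\qquad n:=M^{5D}.
\end{equation}
When $C$ is large, the hypotheses of either theorem force $M$ to be large, $D\leq M$, and $N\geq n+2K$.
We use these facts freely.
Given a set $S$ of $n$ indices, we write $\sigma:=\sum_{a\in S}s_a$.

\begin{lemma}
\label{lem.closure}
Take $k\geq1$ and $\Gamma\geq M^{\epsilon/3}$, put $\theta:=\Gamma k$, and suppose $2(d+1)\theta\leq K$.
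Let $\E_0$ be a linear functional in the variables indexed by $S$ such that
\begin{equation}
\label{eq.hypothesis}
\big|\E_0[\sigma^is_{T\cup U}\ell^2]\big|\leq M^{|T|+3-2D|U|}\,k^i\,\E_0[s_T\ell^2]
\end{equation}
whenever $T,U\subseteq S$ are disjoint, $\ell$ involves no variable indexed by $U$, and $|T|+|U|+i\leq D-2$.
Then $\E_0$ is nonnegative on tests of length $D-2$.
Furthermore, for any set $P$ of $2K$ indices outside $S$, there is a linear functional $\E$ in all of the variables such that
\begin{enumerate}
\item[(i)] $\E$ is nonnegative on tests of length $d$,
\item[(ii)] $\E[(\sum_{a=1}^Ns_a-K)q]=0$ for every $q$ as in Definition~\ref{def.certificate} or~\ref{def.flat},
\item[(iii)] $\E[p]=\sum_{i=0}^{t-1}\theta^{-i}\E_0[\sigma^ip]$ for every $p$ in the variables indexed by $S$,
\item[(iv)] $\E$ is invariant under permutations of $P$, and it treats $s_a$ as zero for $a\notin S\cup P$ and $x_a$ as zero for $a\notin S$.
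\end{enumerate}
\end{lemma}

\begin{proof}
Taking $i=0$ and $U=\emptyset$ in \eqref{eq.hypothesis} shows that $\E_0[s_T\ell^2]\geq0$.
Consider a nonzero test $X=s_T\prod_{b\in B}(1-s_b)\,\ell^2$.
We may delete from $\ell$ the variables indexed by $B$.
Expand the product as a sum over $U\subseteq B$, and note that $\sum_{U\neq\emptyset}M^{-2D|U|}\leq2DM^{-2D}$.
Then \eqref{eq.hypothesis} gives $\E_0[X]\geq\frac12\E_0[s_T\ell^2]\geq0$ whenever $X$ has length $D-2$.
If $X$ has length $2d+2$, the same expansion also gives
\begin{equation}
\label{eq.top}
\E_0[\sigma^tX]\leq2M^{2d+5}k^t\,\E_0[s_T\ell^2]\leq4M^{2d+5}k^t\,\E_0[X]\leq\theta^t\,\E_0[X],
\end{equation}
where the last inequality uses $\Gamma^t\geq M^{2d+6}$.

Define $\E_1[p]:=\sum_{i=0}^{t-1}\theta^{-i}\E_0[\sigma^ip]$.
Multiplying a test by $\sigma$ gives a sum of tests that are longer by one, and so $\E_1$ is nonnegative on tests $X$ of length $2d+2$.
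For these tests, telescoping and \eqref{eq.top} give
\begin{equation}
\label{eq.count}
\theta\,\E_1[X]-\E_1[\sigma X]=\theta\big(\E_0[X]-\theta^{-t}\E_0[\sigma^tX]\big)\geq0.
\end{equation}
We claim that if $h\leq d+1$, $c_1,\ldots,c_h\geq K/2$, and $X$ has length $2d+2-h$, then
\begin{equation}
\label{eq.products}
\E_1\Big[X\prod_{l=1}^h(c_l-\sigma)\Big]\geq0.
\end{equation}
Indeed, write $\prod_l(1-\sigma/c_l)=\sum_j(-1)^je_j\sigma^j$.
These elementary symmetric functions satisfy $e_{j+1}\leq e_1e_j$ and $e_1\leq2(d+1)/K\leq1/\theta$.
By \eqref{eq.count}, the nonnegative numbers $e_j\E_1[\sigma^jX]$ are nonincreasing, and so their alternating sum is nonnegative.

Next, we fill the support up to size $K$ with indices from $P$.
After setting variables to zero as in (iv), define a map $\Phi$, linear over polynomials in the variables indexed by $S$, by
\begin{equation*}
\Phi(s_B):=\frac{(m)_{|B|}}{(2K)_{|B|}}\quad\mbox{for }B\subseteq P,\qquad\mbox{where }m:=K-\sigma.
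\end{equation*}
Put $\E:=\E_1\circ\Phi$.
Then (iii) and (iv) are immediate.
For $j:=|B|<2K$, we have
\begin{equation*}
\Phi\Big(\Big(\sum_{b\in P}s_b-m\Big)s_B\Big)=(j-m)\frac{(m)_j}{(2K)_j}+(2K-j)\frac{(m)_{j+1}}{(2K)_{j+1}}=0,
\end{equation*}
which gives (ii).

For (i), take a nonzero test $J\ell^2$ of length $d$.
Suppose $J$ has $i$ distinct factors $s_b$ and $j$ distinct factors $1-s_b$ with $b\in P$, and let $J'$ be the product of its factors indexed by $S$.
If $m$ were an integer between $0$ and $2K$, then $\Phi$ would average over the $m$-subsets of $P$.
The formulas for the mean and variance in sampling without replacement then give
\begin{equation*}
\Phi(J\ell^2)=\frac{(m)_i\,(2K-m)_j}{(2K)_{i+j}}\;J'\Big(\ell'^2+\alpha\,(m-i)(2K-j-m)\Big).
\end{equation*}
Here, $\alpha\geq0$ is a constant and $\ell'$ is the conditional mean of $\ell$.
In the homogeneous case, $\alpha=0$ and $\ell'=\ell$; in the flat case, $\ell'$ is affine in $m$ and the variables indexed by $S$.
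Both sides are polynomials in $m$ of degree at most $d+2$, so the identity persists for $m=K-\sigma$.
Each term is a test of length $d$ times at most $d+2$ further factors.
At most $d+1$ of these have the form $K-l-\sigma$, and the others have the form $K-l+\sigma$, where $0\leq l\leq d\leq K/2$.
Expanding the latter factors and applying \eqref{eq.products} gives (i).
\end{proof}

The map $\Phi$ is Grigoriev's functional for the knapsack problem \cite{Grigoriev}, and passing from $\E_0$ to $\E_1$ is a reweighting in the spirit of \cite{BKS}.
The point of the lemma is that \eqref{eq.hypothesis} may lose large powers of $M$, provided it gets the growth rate $k^i$ right.

\section{Fundamental limits on certified lower bounds}

The idea behind Theorem~\ref{thm.lower} is to imitate a random signal of sparsity about $\sqrt{M}$ whose covariance is nearly the projection onto the null space of $F_S$.
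Each row of this projection has $\ell^1$ norm about $\sqrt{M}$, and this determines how often two indices must lie in the support together.
We extend the covariance to longer conjunctions by linear regression, and we pay for the extension with weights indexed by trees.

\begin{proof}[Proof of Theorem~\ref{thm.lower}]
Let $S$ be any set of $n$ indices, and put
\begin{equation*}
c_0:=\tfrac{c}{7},\qquad\gamma:=\tfrac{1}{4D},\qquad\kappa:=4D\sqrt{M/c_0},\qquad z:=\tfrac{\kappa}{n},\qquad k:=3D\kappa,\qquad\Gamma:=4DM^{\epsilon/3}/c_0.
\end{equation*}
For $C$ large, we have $2(d+1)\Gamma k\leq K\leq M$.
In particular, $k$ and $1/c_0$ are at most $M$.

\smallskip\noindent\emph{Step 1: The weights.}
Put $\Sigma:=F_S^{}F_S^*$ and $\tau:=c_0n/M$, and define $G:=F_S^*(\Sigma+\tau\mathrm{I})^{-1}F_S^{}$.
Then $0\preceq G\preceq\mathrm{I}$ and $|G_{ab}|\leq1/\tau$.
Also, $\sum_bG_{ab}^2\leq G_{aa}\leq1/\tau$, and so $\sum_b|G_{ab}|\leq\sqrt{M/c_0}$.
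Thus $W(a,b):=1+|G_{ab}|/(\gamma z)$ satisfies
\begin{equation}
\label{eq.rows}
1\leq W(a,b)\leq1+\sqrt{M/c_0}\leq M\qquad\mbox{and}\qquad\sum_{b\in S}zW(a,b)\leq2\kappa.
\end{equation}
For $A\subseteq S$, define $\rho(A)$ to be $z^{|A|}$ times the maximum, over all trees with vertex set $A$, of the product of $W$ over the edges; take $\rho(\emptyset):=1$.
For nonempty $T$ and $b\notin T$, put $W_T(b):=\max_{a\in T}W(a,b)$.
Attaching $b$ as a leaf gives
\begin{equation}
\label{eq.leaf}
\rho(T\cup\{b\})\geq z\,W_T(b)\,\rho(T).
\end{equation}
We claim that for nonempty $A$ with $|A|+i\leq D$,
\begin{equation}
\label{eq.trees}
\sum_{B\in S^i}\rho(A\cup B)\leq z^{|A|}M^{|A|-1}k^i.
\end{equation}
To see this, fix the $j$ positions of the tuple $B$ at which a new element first appears.
Each other position has at most $D$ possible values.
Root the optimal tree at an element of $A$.
The edges from the other elements of $A$ to their parents contribute at most $M^{|A|-1}$.
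There are at most $D^j$ ways to assign parents to the new elements without forming a cycle.
For each assignment, summing over the new elements from the leaves inward contributes at most $(2\kappa)^j$ by \eqref{eq.rows}.
The claim follows since $\sum_j\binom{i}{j}D^{i-j}(2D\kappa)^j\leq k^i$.

\smallskip\noindent\emph{Step 2: The functional.}
The monomials $s_Ax_ax_b$ with $a,b\in A$ and $a\leq b$ form a basis in the homogeneous case.
We define their values $m_A(a,b)=m_A(b,a):=\E_0[s_Ax_ax_b]$ for $|A|\leq D$, and assign zero to the others.
Put
\begin{equation*}
m_A(a,a):=\rho(A)\qquad\mbox{and}\qquad m_{\{a,b\}}(a,b):=-z(1-c_0)G_{ab}\quad\mbox{for }a\neq b.
\end{equation*}
For nonempty $T$ and $b\notin T$, let $H_T$ be the matrix $(m_T(a,a'))_{a,a'\in T}$ and let $r_T(b)$ be the vector $(m_{T\cup\{b\}}(a,b))_{a\in T}$.
The remaining values are defined by induction on $|A|$:
\begin{equation}
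\label{eq.regression}
m_{T\cup\{b,b'\}}(b,b'):=r_T(b)^*H_T^{-1}r_T(b')\qquad\mbox{for distinct }b,b'\notin T.
\end{equation}
Along with the definition, we prove that
\begin{equation}
\label{eq.invariant}
|m_{T\cup\{b\}}(a,b)|\leq\gamma z\,W_T(b)\,\rho(T)\qquad\mbox{for all }a\in T,\ b\notin T.
\end{equation}
For $|T|=1$, this follows from the definition of $W$.
By \eqref{eq.leaf}, the bound \eqref{eq.invariant} makes each off-diagonal entry of $H_T$ at most $\gamma\rho(T)$ in size.
Hence $H_T\succeq\frac12\rho(T)\mathrm{I}$, and \eqref{eq.regression} is well defined.
Moreover, for any $b,b'\notin T$,
\begin{equation}
\label{eq.regression bound}
|r_T(b)^*H_T^{-1}r_T(b')|\leq2|T|\gamma^2z^2W_T(b)W_T(b')\rho(T)\leq\gamma z\,W_T(b')\,\rho(T\cup\{b\}).
\end{equation}
Since $W_T(b')\leq W_{T\cup\{b\}}(b')$, this completes the induction.
In particular, $|m_A(a,b)|\leq\rho(A)$ always holds.

For $|T|\leq D-2$, let $X^T$ be the matrix with entries $\E_0[s_Tx_ax_b]$ for $a,b\in S$.
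We have
\begin{equation*}
X^\emptyset=z\big(\mathrm{I}-(1-c_0)(G-\operatorname{diag}G)\big)\succeq c_0z\,\mathrm{I}.
\end{equation*}
For nonempty $T$, let $Y_T$ consist of the columns of $X^T$ indexed by $T$.
Then \eqref{eq.regression} says that
\begin{equation}
\label{eq.block}
X^T=Y_T^{}H_T^{-1}Y_T^*+\operatorname{diag}(v),
\end{equation}
where $v_b=0$ for $b\in T$, and $v_b=\rho(T\cup\{b\})-r_T(b)^*H_T^{-1}r_T(b)$ otherwise.
By \eqref{eq.regression bound} and $zM\leq1$, we have $\frac12\rho(T\cup\{b\})\leq v_b\leq\rho(T\cup\{b\})$ for $b\notin T$.

\smallskip\noindent\emph{Step 3: Verifying \eqref{eq.hypothesis}.}
Identify $\ell$ with its vector of coefficients, and put $\|\ell\|_T^2:=\sum_{a\in S}\rho(T\cup\{a\})\ell_a^2$.
We first show that
\begin{equation}
\label{eq.coercive}
\|\ell\|_T^2\leq M\,\ell^*X^T\ell.
\end{equation}
For $T=\emptyset$, this holds because $1/c_0\leq M$.
Otherwise, put $w:=H_T^{-1}\sum_{b\notin T}\ell_br_T(b)$ and $u:=\ell_T+w$, where $\ell_T$ is the restriction of $\ell$ to $T$.
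Then \eqref{eq.block} gives $\ell^*X^T\ell=u^*H_Tu+\sum_bv_b\ell_b^2$.
By \eqref{eq.invariant}, the Cauchy--Schwarz inequality, \eqref{eq.rows} and \eqref{eq.leaf},
\begin{equation*}
\rho(T)\|w\|^2\leq4|T|\gamma^2\rho(T)\Big(\sum_{b\notin T}zW_T(b)|\ell_b|\Big)^2\leq\frac{\kappa}{2}\sum_{b\notin T}\rho(T\cup\{b\})\ell_b^2.
\end{equation*}
Since $\|\ell_T\|^2\leq2\|u\|^2+2\|w\|^2$, we get $\|\ell\|_T^2\leq4u^*H_Tu+2(\kappa+1)\sum_bv_b\ell_b^2$, which implies \eqref{eq.coercive}.

Now take $T$, $U$, $\ell$ and $i$ as in Lemma~\ref{lem.closure}.
Using $|m_A(a,b)|\leq\rho(A)$ and $2|\ell_a\ell_b|\leq\ell_a^2+\ell_b^2$, and then \eqref{eq.trees}, we find
\begin{equation*}
\big|\E_0[\sigma^is_{T\cup U}\ell^2]\big|
\leq\sum_{a\notin U}\ell_a^2\sum_{B\in S^{i+1}}\rho(T\cup U\cup\{a\}\cup B)
\leq(zM)^{|U|}M^{|T|}k^{i+1}\|\ell\|_T^2.
\end{equation*}
Together with \eqref{eq.coercive}, $k\leq M$ and $zM\leq M^{-2D}$, this gives \eqref{eq.hypothesis}.

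\smallskip\noindent\emph{Step 4: The energy of the measurements.}
Let $\lambda_1,\ldots,\lambda_M$ be the eigenvalues of $\Sigma$, which sum to $n$.
Since $\tr G\leq M\leq c_0n$, we have
\begin{equation}
\label{eq.depth zero}
\E_0[\|F_Sx\|^2]=\tr(F_S^{}X^\emptyset F_S^*)\leq z\Big(\sum_{j=1}^M\frac{\tau\lambda_j}{\lambda_j+\tau}+c_0n+M\Big)\leq3c_0\kappa.
\end{equation}
For nonempty $T$, we claim that the columns of $Y_T$ satisfy $\|F_SX^Te_a\|\leq2\rho(T)$, where $a\in T$ and $e_a$ is the corresponding identity basis element.
Note that $X^Te_a=X^{T'}e_a$ for $T':=T\setminus\{a\}$.
If $T'$ is empty, then
\begin{equation*}
F_SX^\emptyset e_a=z\big(\mathrm{I}-(1-c_0)\Sigma(\Sigma+\tau\mathrm{I})^{-1}\big)f_a+z(1-c_0)G_{aa}f_a,
\end{equation*}
which has norm at most $2z$.
Otherwise, \eqref{eq.block} gives $X^{T'}e_a=Y_{T'}^{}H_{T'}^{-1}r_{T'}^{}(a)+v_ae_a$ with $0\leq v_a\leq\rho(T)$.
By \eqref{eq.invariant}, the vector $H_{T'}^{-1}r_{T'}^{}(a)$ has $\ell^1$ norm at most $\frac12zW_{T'}(a)$, and so the claim follows by induction and \eqref{eq.leaf}.

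The claim and \eqref{eq.block} give $\tr(F_S^{}X^TF_S^*)\leq8D\rho(T)+\sum_{b\notin T}\rho(T\cup\{b\})$.
Also, \eqref{eq.trees} with $|A|=1$ gives $\sum_{B\in S^i}\rho(B)\leq k^i$.
Therefore $\E_0[\sigma^i\|F_Sx\|^2]\leq8Dk^i+k^{i+1}\leq2k^{i+1}$ for $1\leq i<t$.
Let $\E$ be the functional from Lemma~\ref{lem.closure}.
Combining this bound with \eqref{eq.depth zero}, we obtain
\begin{equation*}
\E[\|Fx\|^2]\leq3c_0\kappa+\frac{4k}{\Gamma}\leq6c_0\kappa<c\kappa,
\qquad\mbox{while}\qquad
\E[\|x\|^2]\geq\E_0\Big[\sum_{a\in S}x_a^2\Big]=\kappa.
\end{equation*}
A level-$d$ certificate would give $\E[\|Fx\|^2-c\|x\|^2]\geq0$ by Lemma~\ref{lem.closure}(i)--(ii), a contradiction.
\end{proof}

\section{Fundamental limits on certified upper bounds}

A flat certificate may square affine functions of the support, and the tree weights of the previous section need not be nonnegative on such squares.
We instead weight a support by a product over all of its pairs, as Feige and Krauthgamer did for cliques in random graphs \cite{FK}.
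Put $g(a,b):=\langle f_a,f_b\rangle$.
Given $\beta>0$, we now use
\begin{equation}
\label{eq.weight}
W(a,b):=1+\beta g(a,b)+\beta^2g(a,b)^2,\qquad W(a,T):=\prod_{b\in T}W(a,b).
\end{equation}
The linear term favors positively correlated frame elements.
The quadratic term keeps $W$ positive however large the inner products are, while $W-1$ remains positive semidefinite.
The danger is that the product weights concentrate on a few highly correlated clusters.
The following lemma removes this danger by passing to a subframe; its proof is a density increment argument related to dependent random choice \cite{FS}.

\begin{lemma}[Regular subframes]
\label{lem.regular}
Under the hypotheses of Theorem~\ref{thm.upper}, put $\Gamma:=M^{\epsilon/3}$ and $\eta:=(8\Gamma D^2)^{-1/2}$.
Then there exist $\beta\in(0,\sqrt{M}]$ and a set $S$ of $n$ indices such that
\begin{enumerate}
\item[(i)] $\sum_{a\in S\setminus T}W(a,T)\leq3n$ for every $T\subseteq S$ with $|T|\leq D$,
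\item[(ii)] $\sum_{a,b\in S,\,a\neq b}W(a,b)\,g(a,b)\geq\eta n^2/(2\sqrt{M})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a probability distribution $\pi$ on $\{1,\ldots,N\}$, put $\lambda(\pi)^2:=\sum_{a,b}\pi(a)\pi(b)g(a,b)^2$.
This is the squared Frobenius norm of $\sum_a\pi(a)f_a^{}f_a^*$, which has unit trace, and so $1/M\leq\lambda(\pi)^2\leq1$.
We associate with $\pi$ the parameter $\beta:=\eta/\lambda(\pi)\leq\sqrt{M}$, for which $\frac34\leq W\leq3M$.

For a tuple $T$ with fewer than $D$ entries, let $\pi_T(a)$ be proportional to $\pi(a)$ times the product of $W(a,b)$ over the entries $b$ of $T$.
Then $\pi_T\leq(4M)^D\pi$.
Say an index $b$ is \emph{bad for $T$} if $\sum_a\pi_T(a)W(a,b)>1+1/D$.
Suppose that for some $T$, the set $B$ of bad indices has $\pi(B)\geq n^{-D-1}$.
Let $v$ be the mean of $\beta^2g(a,b)^2$ when $a$ and $b$ are drawn independently from $\pi_T$ and $\pi(\,\cdot\,|B)$.
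By \eqref{eq.weight} and the Cauchy--Schwarz inequality, $\sqrt{v}+v>1/D$, and so $v>1/(4D^2)$.
Thus the distribution $\pi':=\frac12(\pi_T+\pi(\,\cdot\,|B))$ satisfies
\begin{equation*}
\beta^2\lambda(\pi')^2\geq\frac{v}{2}\geq\frac{1}{8D^2}=\Gamma\beta^2\lambda(\pi)^2\qquad\mbox{and}\qquad\pi'\leq n^{D+1}\pi.
\end{equation*}
Start from the uniform distribution, and replace $\pi$ with $\pi'$ (updating $\beta$) for as long as possible.
Each replacement multiplies $\lambda^2$ by at least $\Gamma$, so there are at most $3/\epsilon$ of them.
The final $\pi$ gives mass less than $n^{-D-1}$ to every bad set.
For $C$ large, it also has $\max_a\pi(a)\leq n^{3(D+1)/\epsilon}/N\leq n^{-3}$.

Draw $a_1,\ldots,a_n$ independently from $\pi$, and let $S$ be the set of outcomes.
They are distinct with probability at least $1-1/n$.
By a union bound, with probability at least $1-2/n$, no $a_i$ is bad for a tuple of fewer than $D$ other distinct samples.
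In this event, adding the elements of $T$ one at a time gives
\begin{equation*}
\sum_a\pi(a)W(a,T)\leq(1+1/D)^D<\mathrm{e}\qquad\mbox{for every }T\subseteq S\mbox{ with }|T|\leq D.
\end{equation*}
Conditioned on the samples that form $T$, the other samples are independent, and they give values $W(a_i,T)\in[0,(3M)^D]$.
By Hoeffding's inequality \cite{Hoeffding}, the sum of these values exceeds its mean by $n/4$ with probability at most $\exp(-n/(8(3M)^{2D}))$.
Since $n=M^{5D}$, a union bound over at most $2n^D$ choices of $T$ shows that (i) holds with probability tending to one as $M$ grows.

For (ii), the kernels $g$ and $g^3$ are positive semidefinite by the Schur product theorem, and so
\begin{equation*}
\sum_{a,b}\pi(a)\pi(b)W(a,b)g(a,b)\geq\beta\lambda(\pi)^2=\eta\lambda(\pi)\geq\frac{\eta}{\sqrt{M}}.
\end{equation*}
Hence $n^{-2}\sum_{i\neq j}W(a_i,a_j)g(a_i,a_j)$ has mean at least $(1-1/n)\eta/\sqrt{M}$.
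Its terms are independent unless they share a sample, so its variance is at most $4(3M)^2/n$.
As $\eta\geq M^{-2}$, Chebyshev's inequality gives (ii) with probability tending to one.
Thus some outcome has all of the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.upper}]
Take $\Gamma$, $\eta$, $\beta$ and $S$ from Lemma~\ref{lem.regular}, and put
\begin{equation*}
\kappa:=\frac{K}{8(d+1)\Gamma},\qquad z:=\frac{\kappa}{n},\qquad k:=4\kappa.
\end{equation*}
Then $2(d+1)\Gamma k=K\leq M$, and $\kappa\geq D$ for $C$ large.
For $A\subseteq S$, define
\begin{equation*}
\E_0[s_A]:=\rho(A):=z^{|A|}\prod_{\substack{a,b\in A\\a<b}}W(a,b).
\end{equation*}
For $|A|<D$, Lemma~\ref{lem.regular}(i) and $W\leq3M$ give
\begin{equation}
\label{eq.growth}
\sum_{a\in S}\rho(A\cup\{a\})\leq k\rho(A)\qquad\mbox{and}\qquad\rho(A\cup\{a\})\leq M^{-2D}\rho(A)\quad\mbox{for }a\notin A.
\end{equation}

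We now verify \eqref{eq.hypothesis}.
In the presence of the factor $s_T$, we may write $\ell=\ell_0+\sum_{a\in S\setminus T}\ell_as_a$.
Put $p_a:=zW(a,T)$, so that $\sum_ap_a\leq3\kappa$ and $p_a\leq M^{-2D}$, where sums run over $S\setminus T$.
Expanding the square gives
\begin{align*}
\frac{\E_0[s_T\ell^2]}{\rho(T)}
&=\Big(\ell_0+\sum_ap_a\ell_a\Big)^2+\sum_{a,b}p_a\ell_a\,p_b\ell_b\big(W(a,b)-1\big)+\sum_ap_a\big(1-p_aW(a,a)\big)\ell_a^2\\
&\geq\Big(\ell_0+\sum_ap_a\ell_a\Big)^2+\frac12\sum_ap_a\ell_a^2,
\end{align*}
since $W-1$ is positive semidefinite.
By the Cauchy--Schwarz inequality, $(\sum_ap_a\ell_a)^2\leq3\kappa\sum_ap_a\ell_a^2$, and so
\begin{equation*}
\|\ell\|_T^2:=\rho(T)\Big(\ell_0^2+\sum_ap_a\ell_a^2\Big)\leq14\kappa\,\E_0[s_T\ell^2].
\end{equation*}
On the other hand, write $s_T\ell=\sum_Aq_As_A$, where $A$ ranges over $T$ and the sets $T\cup\{a\}$.
Using \eqref{eq.growth} and $2|q_Aq_{A'}|\leq q_A^2+q_{A'}^2$, we get
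\begin{equation*}
\big|\E_0[\sigma^is_{T\cup U}\ell^2]\big|\leq k^iM^{-2D|U|}\sum_{A,A'}|q_Aq_{A'}|\,\rho(A\cup A')\leq k^iM^{-2D|U|}(1+k)\|\ell\|_T^2.
\end{equation*}
As $14\kappa(1+k)\leq M^3$, this proves \eqref{eq.hypothesis}.

Let $\E$ and $P$ be as in Lemma~\ref{lem.closure}.
By \eqref{eq.growth}, $1\leq\E[1]\leq\sum_i\Gamma^{-i}\leq2$.
Each $\sigma^i\|F_Ss\|^2$ with $i<t$ is a sum of tests of length $D-2$, and so Lemma~\ref{lem.regular}(ii) gives
\begin{equation}
\label{eq.large}
\E[\|F_Ss\|^2]\geq\E_0[\|F_Ss\|^2]\geq\frac{\kappa^2\eta}{2\sqrt{M}}.
\end{equation}

Suppose the bound $L$ has a flat level-$d$ certificate.
Then $\E[\|Fs\|^2]\leq LK\,\E[1]$, and it remains to account for the indices in $P$.
Let $\bar{g}$ be the mean of $g(a,b)$ over distinct $a,b\in P$.
Averaging the certified inequality over the $K$-subsets of $P$ gives $K+\bar{g}K(K-1)\leq LK$.
By symmetry,
\begin{equation*}
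\E[\|F_Ps\|^2]=\sum_{a\in P}\E[s_a]+\bar{g}\sum_{\substack{a,b\in P\\a\neq b}}\E[s_as_b].
\end{equation*}
The terms of these sums are nonnegative, and the corresponding sums over all indices equal $K\,\E[1]$ and $K(K-1)\E[1]$.
Whatever the sign of $\bar{g}$, it follows that $\E[\|F_Ps\|^2]\leq LK\,\E[1]$.
Now
\begin{equation*}
2\|F_Ss+F_Ps\|^2+2\|F_Ps\|^2-\|F_Ss\|^2=\|F_Ss+2F_Ps\|^2
\end{equation*}
is a sum of tests, and so $\E[\|F_Ss\|^2]\leq4LK\,\E[1]\leq8LK$.
Comparing with \eqref{eq.large} and substituting for $\kappa$ and $\eta$ yields
\begin{equation*}
K\leq1024\sqrt{8}\,L\,(d+1)^2D\,\Gamma^{5/2}\sqrt{M}.
\end{equation*}
Since $\Gamma^{5/2}\leq M^\epsilon$ and $D\leq20d/\epsilon$, this contradicts the hypothesis on $K$ when $C$ is large.
\end{proof}

The restriction to affine $\ell$ enters at one place in this proof.
For squares of higher degree, the role of $W(a,b)$ is played by $\prod_{a\in A,b\in B}W(a,b)$, and this kernel on sets need not be positive semidefinite.
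Whether Corollary~\ref{cor.exponent} holds for every fixed degree of the sum-of-squares hierarchy remains open.

\end{document}
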